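\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\dd{\mathrm{d}}
\def\mean{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\Reals{\mathbb{R}}
\def\one{\mathbf{1}}
\def\toi{\to\infty}
\def\ip#1#2{\langle #1,#2\rangle}
\def\Scr#1{\mathscr{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
  \large\textbf{Determination of a L\'evy process by its law of first exit}
  \\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  The paper shows that the law of a single exit time determines i) an
  isotropic L\'evy process in $\Reals^d$ with nondecreasing
  characteristic exponent, and ii) a spectrally positive L\'evy
  process, in each case up to the time of exit.  For i), the time is
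  that of first exit from a ball, with the starting point uniformly
  distributed.  No scaling or regularity condition is needed, and
  every subordinate Brownian motion is determined completely within
  its class.  When there is no Gaussian part, the generator is
  recovered as the unique solution to a rearrangement problem for
  operators.  For ii), the time is that of first exit from an interval
  at its lower end.  In the case of unbounded variation, the roots of
  the scale function already determine the killed process up to
  exponential tilting.
\end{abstract}

\section{Introduction}
An exit problem starts with a L\'evy process and a set, and asks for
the law of the time when the process leaves the set.  For bounded sets,
explicit answers are rare.  For a spectrally positive strictly stable
process, Chi \cite{chi} expressed the density of the time of first exit
from an interval as a series over the roots of a Mittag-Leffler
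function.  When jumps occur in all directions, scale functions are not
available, and most of what is known takes the form of estimates and
asymptotic expansions, either for the eigenvalues of the killed process
\cite{kwasnicki12,kw,zhang} or for the probability of exit at small
times \cite{acuna,gps}.  These results show that the law of exit
retains some features of the process, for instance its index.  This
paper asks how much of the process is retained altogether.  For two
large classes, the answer is everything that can be seen from inside
the set.

Section \ref{s:ball} contains the main result.  It concerns isotropic
processes in $\Reals^d$, $d\ge1$, whose characteristic exponent is a
nondecreasing function of $|\xi|$.  It will be shown that the law of
the time of first exit from one ball, with a uniformly distributed
starting point, determines the killed process.  In analytic terms, the
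spectral heat content of a ball determines the operator.  Section
\ref{s:lower} considers spectrally positive processes.  It will be
shown that the law of the time of first exit at the lower end of one
interval, from one starting point, determines the killed process.  In
particular, the law found in \cite{chi} characterizes the killed stable
process.

Two lines of earlier work are close to these results.  The first one
concerns Vigon's conjecture, studied in \cite{cd} and settled in
\cite{kwasnicki20}, that a random walk or L\'evy process that can move
upward is determined by its upward space-time Wiener--Hopf factor.
There the data involve both time and position and cover first passage
of all levels.  The second one is inverse spectral theory.  The law in
Section \ref{s:ball} is equivalent to a spectral measure of the
generator, so the main result is of Borg--Marchenko type (cf.\
\cite{simon}).  For nonlocal operators, uniqueness from spectral data
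is known for Volterra convolution perturbations of a given derivative
of integer or fractional order \cite{buterin,ignatiev}, and part ii) of
Theorem \ref{t:lower} is a version of those results in which the
leading part is also unknown.  All these arguments rely on a triangular
structure, which is absent when jumps occur in all directions.  The
same difficulty is familiar from the inverse eigenvalue problem for
symmetric Toeplitz matrices \cite{landau}.  The proof in Section
\ref{s:ball} is variational instead.  Its starting point is Ky Fan's
maximum principle \cite{fan}.  The use of a trace functional to single
out one point of a unitary orbit is a classical idea; see for example
\cite{brockett,pw}.

Below are the notation and the standard facts that will be needed.

\paragraph{Isotropic processes.}
Let $X$ be a L\'evy process in $\Reals^d$ whose law is invariant under
orthogonal maps; for $d=1$ this means that $X$ is symmetric.  Then
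$\mean[e^{\mathrm i\xi\cdot X_t}] = e^{-t\Psi(|\xi|)}$, where
\[
  \Psi(|\xi|) = \kappa|\xi|^2 + \int (1-\cos(\xi\cdot y))\,\nu(\dd y),
\]
with $\kappa\ge0$ and $\nu$ the L\'evy measure.  The function $\Psi$ is
continuous, and for each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{align}\label{e:growth}
  \kappa r^2\le \Psi(r)\le (\kappa+\epsilon) r^2 + C_\epsilon,
  \quad r\ge0.
\end{align}
Denote by $\Scr M$ the class of such processes with $\Psi$
nondecreasing and not identically 0.  It contains all nonzero
subordinate Brownian motions, for which $\Psi(r) = \phi(r^2)$ with
$\phi$ the Laplace exponent of a subordinator.  It also contains all
nonzero isotropic self-decomposable processes, since for these
$\Psi(|\xi|) - \Psi(\theta|\xi|)$ is a characteristic exponent, hence
nonnegative, for each $\theta\in(0,1)$.  Objects attached to a second
process $\tilde X$ will always carry a tilde.

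\paragraph{Killed semigroup.}
Let $B$ be the open unit ball and $\tau = \inf\{t\ge0: X_t\notin B\}$.
Put
\[
  Q(t) = \int_B \pr_x\{\tau>t\}\,\dd x,
\]
so that $Q/|B|$ is the survival function of $\tau$ when $X_0$ is
uniform in $B$.  Let $H$ be the real Hilbert space of radial functions
in $L^2(B)$, extended by 0 outside $B$.  Let $\Scr D = H\cap
C_c^\infty(B)$ and let $\one\in H$ be the indicator of $B$.  The
process killed at $\tau$ acts on $H$ as a semigroup $e^{-tA}$, where
$A\ge0$ is self-adjoint and its quadratic form is the closure of
\[
  \Scr E(u) = (2\pi)^{-d}\int \Psi(|\xi|)\,|\widehat u(\xi)|^2\,\dd\xi,
  \quad u\in\Scr D
\]
(\cite{fot}, Example 1.4.1 and Theorems 4.4.2 and 4.4.3, followed by
averaging over orthogonal maps).  Thus $Q(t) = \ip{e^{-tA}\one}\one$.
For $q>0$, let $G_q = (A+q)^{-1}$, and let $U_q$ be the compression to
$H$ of the resolvent of the free process, that is, of the Fourier
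multiplier $1/(q+\Psi(|\xi|))$.

\paragraph{Green operator of the ball.}
Denote by $u\otimes v$ the operator $f\mapsto\ip fv u$, by $\omega$ the
area of the unit sphere, with $\omega=2$ if $d=1$, and by $\chi_s$ the
indicator of $\{|x|<s\}$.  On radial functions, the inverse of
$-\Delta$ in $\{|x|<L\}$ with Dirichlet boundary condition is
\begin{align}\label{e:green}
  \Gamma_L = \int_0^L \chi_s\otimes\chi_s\,\frac{\dd s}{\omega s^{d-1}}.
\end{align}
Equivalently, $\Gamma_L$ has kernel $g_L(\max(|x|,|y|))$, where $g_L(r)
= \omega^{-1}\int_r^L s^{1-d}\,\dd s$.  Put $\Gamma = \Gamma_1$.  Let
$j_r\in H$ be the restriction to $B$ of the average of $e^{\mathrm
i\xi\cdot x}$ over $|\xi|=r$.  The eigenvalues of $\Gamma$ are simple
and equal to $\rho_n^{-2}$, where $\rho_n\sim\pi n$ are the positive
roots of the Bessel function $J_{d/2-1}$, and the corresponding
eigenfunctions $j_{\rho_n}$ form an orthogonal basis of $H$.  Hence
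$\Gamma$ is of trace class, and so is $\Gamma_L$.  The normal
derivative of $j_{\rho_n}$ on $\partial B$ is a nonzero constant, so by
the divergence theorem,
\begin{align}\label{e:nonzero}
  \ip{j_{\rho_n}}\one\ne0, \quad n\ge1.
\end{align}

\paragraph{Scale functions.}
Let $X$ be spectrally positive, that is, real-valued with no negative
jumps and with paths that are not monotone.  Write $\mean[e^{-zX_t}] =
e^{t\psi(z)}$ for $z\ge0$, and let $\Phi$ be the right inverse of
$\psi$.  The scale function $W^{(q)}$ of $-X$ vanishes on $(-\infty,0)$,
is continuous on $[0,\infty)$, and has Laplace transform
$1/(\psi(z)-q)$ for $z>\Phi(q)$.  For fixed $x>0$, $W^{(q)}(x)$ is an
entire function of $q$ with nonnegative Taylor coefficients
(\cite{kyprianou}, Lemma 8.3).  Let $\tau_x$ be the hitting time of $x$
and $T_c$ the time of first passage above $c$.  Then for $b,c,x,q>0$
(\cite{kyprianou}, Theorem 8.1 and Corollary 8.9; also cf.\
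\cite{doney}),
\begin{gather}\label{e:two-sided}
  \mean[e^{-q\tau_{-b}};\, \tau_{-b}<T_c]
  = \frac{W^{(q)}(c)}{W^{(q)}(b+c)},
  \\\label{e:hitting}
  \mean[e^{-q\tau_x}] = e^{x\Phi(q)} - \frac{W^{(q)}(x)}{\Phi'(q)}.
\end{gather}

\section{Time of first exit from a ball}\label{s:ball}
A jump of size at least 2 always ends outside $B$, so the killed
process depends on such jumps only through their total rate.  The
following result says that in $\Scr M$, this is the only information
that the law of $\tau$ loses.

\begin{theorem}\label{t:main}
  Let $d\ge1$ and $X,\tilde X\in\Scr M$.  The following are equivalent.
  \begin{enumerate}[label={\rm\roman*)},topsep=.5ex,parsep=0ex]
  \item $Q = \tilde Q$, that is, the times of first exit from $B$ have
    the same law when the starting point is uniformly distributed in
    $B$.
  \item From every starting point in $B$, the two processes killed on
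    leaving $B$ have the same law.
  \item $\kappa=\tilde\kappa$, the measures $\nu$ and $\tilde\nu$ agree
    on $\{0<|y|<2\}$, and $\nu\{|y|\ge2\} = \tilde\nu\{|y|\ge2\}$.
  \end{enumerate}
  If $X$ and $\tilde X$ are subordinate Brownian motions, then {\rm i)}
  implies $\Psi=\tilde\Psi$.
\end{theorem}

\begin{remark}
  The monotonicity of $\Psi$ cannot be dropped, nor can it be replaced
  by monotonicity of the L\'evy density.  For $L\ge2$, let $\kappa=0$
  and let $\nu$ have constant density $1/(|B|(L^d-1))$ on $\{|y|<L\}$
  and no mass elsewhere.  From each point of $B$, the process jumps out
  of $B$ at rate 1.  Thus $\tau$ is standard exponential for every $L$,
  although the killed processes are all different.
\end{remark}

Since $Q$ is analytic on $(0,\infty)$, it is enough in i) to know $Q$
on a short interval of time.  Since $\tau$ has an exponential moment,
it is also enough to know the numbers $\int_B\mean_x[\tau^n]\,\dd x$,
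$n\ge1$.  The theorem includes compound Poisson processes, so by
Poissonization it applies to random walks as well.  For example, a
scale mixture of isotropic centered normal laws is determined, among
such mixtures, by the law of the number of steps that its random walk
needs to leave $B$ from a uniform starting point.

The proof also tells how to recover the generator.  Let $m$ be the
measure on $[0,\infty)$ with $Q(t) = \int e^{-t\lambda}\,m(\dd\lambda)$,
and let $\Lambda$ be multiplication by $\lambda$ on $L^2(m)$.  Let
$\Scr V$ be the set of linear isometries $V$ of $L^2(m)$ onto $H$ that
map the constant 1 to $\one$.  Each operator $V\Lambda V^*$ with
$V\in\Scr V$ has heat content $Q$.  Define its cost by
\[
  C_q(V) = \tr\left(\frac{q\Lambda}{q+\Lambda}\,V^*\Gamma V\right),
  \quad q>0,
\]
which is a truncation of the possibly infinite trace of $\Lambda
V^*\Gamma V$.  The cost depends on $X$ only through $Q$.

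\begin{theorem}\label{t:recover}
  Let $X\in\Scr M$ with $\kappa=0$.  There is exactly one $V_0\in\Scr
  V$ such that
  \[
    \liminf_{q\toi}\,[C_q(V) - C_q(V_0)]>0
    \quad\text{for all } V\in\Scr V\setminus\{V_0\},
  \]
  and $A = V_0\Lambda V_0^*$.
\end{theorem}

For subordinate Brownian motions, the correspondence between the
process and the law of exit is continuous in both directions.

\begin{cor}\label{c:continuity}
  Let $\phi$, $\phi_1,\phi_2,\ldots$ be Laplace exponents of nonzero
  subordinators, and let $Q$, $Q_1,Q_2,\ldots$ belong to the
  corresponding subordinate Brownian motions.  Then $Q_n\to Q$
  pointwise if and only if $\phi_n\to\phi$ pointwise.
\end{cor}

The idea behind these results is as follows.  Let $\Scr O$ be the group
of orthogonal operators $O$ on $H$ with $O\one=\one$.  Formally, $A$
minimizes $\tr(A\Gamma)$ over its orbit under $\Scr O$.  The reason is
that in the whole space, $\Psi(\sqrt{-\Delta})$ and $(-\Delta)^{-1}$
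are oppositely ordered functions of the same operator, while by
Newton's theorem, a radial charge in $B$ acts outside $B$ only through
its total mass.  Two generators with the same heat content lie on the
same orbit, and they cannot both be strict minimizers.  Section
\ref{ss:trace} proves the inequality for the free resolvent.  Section
\ref{ss:boundary} passes to the killed resolvent, which is the one that
$Q$ controls.

The argument uses both the shape of $B$ and the uniform starting point.
It does not decide whether Theorem \ref{t:main} holds for other
domains, or for the process started at the center of $B$.

\subsection{A trace inequality}\label{ss:trace}
For $\rho>0$, let $\Pi_\rho$ be the compression to $H$ of the Fourier
multiplier given by the indicator of $\{|\xi|<\rho\}$.  Since $\widehat
f(\xi) = \ip f{j_{|\xi|}}$ for $f\in H$,
\begin{align}\label{e:Pi}
  \Pi_\rho = \frac{\omega}{(2\pi)^d}\int_0^\rho j_r\otimes j_r\,
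  r^{d-1}\,\dd r.
\end{align}
For $O\in\Scr O$, put
\[
  D_O = \Gamma - O^*\Gamma O, \qquad \delta_O(\rho) = \tr(\Pi_\rho D_O).
\]
The operator $D_O$ is of trace class and $\tr D_O=0$.

\begin{lemma}\label{l:trace}
  For $O\in\Scr O$, $\delta_O(\rho)\ge0$ for all $\rho>0$.  If $O\ne
  I$, then $\delta_O$ has at most countably many zeros.
\end{lemma}
\begin{proof}
  Fix $L>1$ and decompose the radial $L^2$ functions on $\{|x|<L\}$ as
  $H\oplus H'$, where $H'$ consists of those vanishing in $B$.  Let
  $g\in H'$ be equal to $g_L(|x|)$ for $1\le|x|<L$.  From the kernel of
  $\Gamma_L$,
  \[
    \Gamma_L = \begin{pmatrix}
      \Gamma + g_L(1)\,\one\otimes\one & \one\otimes g\\
      g\otimes\one & \Gamma'
    \end{pmatrix}
  \]
  for some operator $\Gamma'$ on $H'$.  Let $O_L = O\oplus I$.  Since
  $O\one = O^*\one=\one$,
  \begin{align}\label{e:newton}
    \Gamma_L - O_L^*\Gamma_L O_L = D_O\oplus 0.
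  \end{align}
  Let $P_L$ be the spectral projection of $\Gamma_L$ for
  $(\rho^{-2},\infty)$.  By Ky Fan's maximum principle, $P_L$ maximizes
  $\tr(P\Gamma_L)$ over all orthogonal projections $P$ of the same
  finite rank.  Taking $P = O_LP_LO_L^*$ and using \eqref{e:newton},
  \begin{align}\label{e:fan}
    \tr(\Pi_{\rho,L}D_O)\ge0,
  \end{align}
  where $\Pi_{\rho,L}$ is the compression of $P_L$ to $H$.

  Let $\Delta_L$ be the Dirichlet Laplacian in $\{|x|<L\}$ and let
  $f\in H$.  As $L\toi$, the heat kernel of $\Delta_L$ increases to
  that of $\Delta$, so $\ip{e^{t\Delta_L}f}f\to\ip{e^{t\Delta}f}f$ for
  all $t>0$.  Hence the spectral measure of $-\Delta_L$ at $f$
  converges weakly to that of $-\Delta$, which has no atoms.  It
  follows that $\ip{\Pi_{\rho,L}f}f\to\ip{\Pi_\rho f}f$.  Since
  $0\le\Pi_{\rho,L}\le I$ and $D_O$ is self-adjoint and of trace class,
  one can let $L\toi$ in \eqref{e:fan} to get $\delta_O(\rho)\ge0$.

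  By \eqref{e:Pi},
  \[
    \delta_O'(r) = \omega(2\pi)^{-d}\,r^{d-1}\ip{D_Oj_r}{j_r}.
  \]
  As $r\mapsto j_r$ is given by a power series that converges in $H$
  for all $r$, $\delta_O$ is real analytic.  Suppose it has uncountably
  many zeros.  Then $\ip{D_Oj_r}{j_r}=0$ for all $r>0$.  Taking
  $r=\rho_n$ shows that $D_O$ has zero diagonal in the eigenbasis of
  $\Gamma$, and so $\tr(\Gamma D_O)=0$.  Since $\tr[(O^*\Gamma O)^2] =
  \tr(\Gamma^2)$,
  \[
    \tr(D_O^2) = 2\tr(\Gamma^2) - 2\tr(\Gamma O^*\Gamma O)
    = 2\tr(\Gamma D_O)=0.
  \]
  Therefore $O$ commutes with $\Gamma$.  The eigenvalues of $\Gamma$
  being simple, $Oj_{\rho_n} = \pm j_{\rho_n}$.  By $O^*\one=\one$ and
  \eqref{e:nonzero}, all the signs are positive, so $O=I$.
\end{proof}

Now let $X\in\Scr M$.  For $q>0$ and $r\ge0$,
\[
  \frac1{q+\Psi(r)} = \frac1{q+\Psi(\infty)}
  + \int_r^\infty\frac{\dd\Psi(\rho)}{(q+\Psi(\rho))^2},
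\]
with $1/\infty=0$.  Thus $U_q$ is a multiple of $I$ plus an integral of
$\Pi_\rho$ against a finite positive measure.  By $\tr D_O=0$, Lemma
\ref{l:trace}, and monotone convergence, as $q\toi$,
\begin{align}\label{e:free}
  q^2\tr(U_qD_O)
  = \int_0^\infty\frac{q^2\,\delta_O(\rho)}{(q+\Psi(\rho))^2}\,
  \dd\Psi(\rho)
  \ \to\ \int_0^\infty\delta_O(\rho)\,\dd\Psi(\rho).
\end{align}
The measure $\dd\Psi$ is nonzero and has no atoms.  Consequently, if
$O\ne I$, the limit lies in $(0,\infty]$.

\subsection{Effect of killing at the boundary}\label{ss:boundary}
To replace $U_q$ with $G_q$ in \eqref{e:free}, one has to control
\[
  R_q = q^2(U_q-G_q).
\]
Although $R_q$ need not be small in norm, it comes from paths that
leave $B$ and return within a time of order $1/q$.  Such paths mostly
start and end near $\partial B$, where the kernel of $\Gamma$ is small.

\begin{lemma}\label{l:boundary}
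  The operator $R_q$ is nonnegative definite and
  \begin{align}\label{e:R-trace}
    \limsup_{q\toi}\,\tr(R_q\Gamma)\le 4d\kappa.
  \end{align}
  Moreover, for every compact operator $K$ on $H$,
  \begin{align}\label{e:R-compact}
    \lim_{q\toi}\tr(R_q\Gamma^{1/2}K\Gamma^{1/2})=0.
  \end{align}
\end{lemma}
\begin{proof}
  For $f\in H$, $\ip{G_qf}f$ is the supremum of $2\ip fu - \Scr E(u) -
  q\|u\|^2$ over $u\in\Scr D$, while $\ip{U_qf}f$ is its supremum over
  all $u\in L^2(\Reals^d)$ with $\Scr E(u)<\infty$.  Hence $R_q\ge0$.

  Let $\zeta$ be exponential with rate $q$ and independent of $X$.  For
  bounded $f\in H$,
  \begin{align}\label{e:R-kernel}
    \ip{R_qf}f = q\int_B f(x)\,\mean_x[f(X_\zeta);\,\tau\le\zeta]\,\dd x.
  \end{align}
  Put $p_q(u) = \pr_0\{\sup_{t\le\zeta}|X_t|\ge u\}$.  Since
  $|X_\tau|\ge1$, the strong Markov property and the lack of memory of
  $\zeta$ give, for $x\in B$ and $s\in(0,1)$,
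  \[
    \pr_x\{\tau\le\zeta,\,|X_\zeta|<s\}\le p_q(1-|x|)\,p_q(1-s).
  \]
  Integrating over $|x|<s$ in polar coordinates,
  \begin{align}\label{e:R-chi}
    \ip{R_q\chi_s}{\chi_s}
    \le q\,\omega s^{d-1}\,p_q(1-s)\int_{1-s}^1p_q(u)\,\dd u.
  \end{align}
  Then by \eqref{e:green} and Tonelli's theorem,
  \begin{align}\label{e:R-square}
    \tr(R_q\Gamma)
    = \int_0^1\ip{R_q\chi_s}{\chi_s}\,\frac{\dd s}{\omega s^{d-1}}
    \le \frac q2\left(\int_0^1p_q(u)\,\dd u\right)^2.
  \end{align}

  Given $\epsilon>0$, put
  \[
    n_\epsilon = \nu\{|y|>\epsilon\}, \qquad
    v_\epsilon = 2d\kappa + \int_{|y|\le\epsilon}|y|^2\,\nu(\dd y).
  \]
  The probability of a jump larger than $\epsilon$ by time $\zeta$ is
  at most $n_\epsilon/q$.  Removing all such jumps leaves a martingale
  $M$ with $\mean|M_t|^2 = v_\epsilon t$, and by Doob's inequality,
  $\mean[\sup_{t\le\zeta}|M_t|^2]\le4v_\epsilon/q$.  Therefore
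  \begin{align}\label{e:p}
    p_q(u)\le\frac{n_\epsilon+4v_\epsilon/u^2}q, \qquad
    \int_0^1p_q(u)\,\dd u\le\frac{n_\epsilon}q
    + 2\sqrt{\frac{v_\epsilon}q}.
  \end{align}
  By \eqref{e:R-square}, the upper limit in \eqref{e:R-trace} is at
  most $2v_\epsilon$.  Letting $\epsilon\to0$ proves
  \eqref{e:R-trace}.

  Put $N_q = \Gamma^{1/2}R_q\Gamma^{1/2}\ge0$.  By \eqref{e:R-trace},
  $\|N_q\|\le\tr N_q=O(1)$ as $q\toi$.  If $f\in\Scr D$, then $|f|\le
  C\chi_s$ for some $C$ and $s<1$, so \eqref{e:R-kernel},
  \eqref{e:R-chi}, and \eqref{e:p} yield $\ip{R_qf}f = O(1/q)$.  Thus
  $\ip{N_qu}u\to0$ for $u\in\Gamma^{-1/2}\Scr D$.  This set is dense in
  $H$, because $\Gamma^{1/2}$ is an isomorphism of $H$ onto the radial
  part of the Sobolev space $H^1_0(B)$, in which $\Scr D$ is dense.
  Hence $N_q\to0$ weakly, and $\tr(N_qK)\to0$ for $K$ of finite rank.
  By $|\tr(N_qK)|\le\|K\|\tr N_q$, the same holds for compact $K$.
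\end{proof}

\begin{prop}\label{p:positive}
  Let $X\in\Scr M$ and $O\in\Scr O\setminus\{I\}$.  Suppose that either
  $\kappa=0$, or $D_O = \Gamma^{1/2}K\Gamma^{1/2}$ for a compact
  operator $K$.  Then
  \[
    \liminf_{q\toi}\,q^2\tr(G_qD_O)>0.
  \]
\end{prop}
\begin{proof}
  Since $q^2\tr(G_qD_O) = q^2\tr(U_qD_O) - \tr(R_qD_O)$, by
  \eqref{e:free} it suffices to show that $\limsup_{q\toi}\tr(R_qD_O)
  \le0$.  Both $R_q$ and $O^*\Gamma O$ are nonnegative definite, so
  $\tr(R_qD_O)\le\tr(R_q\Gamma)$.  The claim then follows from
  \eqref{e:R-trace} in the first case and from \eqref{e:R-compact} in
  the second.
\end{proof}

\subsection{Rigidity and recovery of the process}
The next result shows that an orbit of $\Scr O$ contains at most one
generator from $\Scr M$.  The additive constant in it will be needed
only for Corollary \ref{c:continuity}.

\begin{prop}\label{p:rigid}
  Let $X,\tilde X\in\Scr M$, $O\in\Scr O$, and $k\in\Reals$.  If $A =
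  O^*\tilde AO+k$, then $O=I$.
\end{prop}
\begin{proof}
  Let $\lambda_n$ be the $n$th min-max value of $A$.  By
  \eqref{e:growth}, $\kappa\rho_n^2\le\lambda_n\le(\kappa+\epsilon)
  \rho_n^2+C_\epsilon$, so $\lambda_n/\rho_n^2\to\kappa$.  Since
  $\lambda_n = \tilde\lambda_n+k$, it follows that $\kappa =
  \tilde\kappa$.

  We first check that Proposition \ref{p:positive} is applicable when
  $\kappa>0$.  In this case, by \eqref{e:growth}, the form domain of
  $A$ is the range of $\Gamma^{1/2}$.  Fix $q>|k|$.  Then $Z =
  (A+q)^{1/2}\Gamma^{1/2}$ is bounded with a bounded inverse, and
  \[
    0\le Z^*Z-\kappa I\le\epsilon I+(C_\epsilon+q)\Gamma
    \quad\text{for every }\epsilon>0.
  \]
  As $\Gamma$ is compact, so is $Z^*Z-\kappa I$, and by polar
  decomposition, so is $ZZ^*-\kappa I$.  The same holds for $\tilde Z =
  (\tilde A+q+k)^{1/2}\Gamma^{1/2}$.  Now
  \[
    \Gamma = G_q^{1/2}ZZ^*G_q^{1/2}
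    = \tilde G_{q+k}^{1/2}\tilde Z\tilde Z^*\tilde G_{q+k}^{1/2}.
  \]
  By $\tilde G_{q+k} = OG_qO^*$ and $G_q^{1/2} = \Gamma^{1/2}Z^{-1}$,
  \[
    D_O = \Gamma^{1/2}K\Gamma^{1/2}, \qquad
    K = Z^{-1}(ZZ^* - O^*\tilde Z\tilde Z^*O)(Z^*)^{-1},
  \]
  and $K$ is compact.  Exchanging the roles of the two processes gives
  a representation of the same kind for $D_{O^*}$.

  Now suppose $O\ne I$.  Whether or not $\kappa=0$, Proposition
  \ref{p:positive} applies to the pair $(X,O)$ and to the pair $(\tilde
  X,O^*)$.  Hence for all large $q$, both $\tr(G_qD_O)$ and $\tr(\tilde
  G_{q+k}D_{O^*})$ are strictly positive.  However,
  \[
    \tr(\tilde G_{q+k}D_{O^*})
    = \tr[OG_qO^*(\Gamma - O\Gamma O^*)]
    = \tr[G_q(O^*\Gamma O-\Gamma)]
    = -\tr(G_qD_O),
  \]
  which is impossible.
\end{proof}

\begin{lemma}\label{l:cyclic}
  For $X\in\Scr M$, $\one$ is a cyclic vector of $A$ in $H$.
\end{lemma}
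\begin{proof}
  Let $P$ be the orthogonal projection onto the closed span of
  $\{e^{-tA}\one: t\ge0\}$.  Then $O=2P-I$ belongs to $\Scr O$ and
  commutes with $A$.  By Proposition \ref{p:rigid} with $\tilde X=X$,
  $P=I$.
\end{proof}

\begin{lemma}\label{l:triplet}
  Let $X,\tilde X\in\Scr M$ and $k\in\Reals$.  If $Q(t) =
  e^{-kt}\tilde Q(t)$ for all $t>0$, then $\kappa=\tilde\kappa$, $\nu$
  and $\tilde\nu$ agree on $\{0<|y|<2\}$, and $\nu\{|y|\ge2\} =
  \tilde\nu\{|y|\ge2\}+k$.
\end{lemma}
\begin{proof}
  By uniqueness of Laplace transforms, $A$ and $\tilde A+k$ have the
  same spectral measure at $\one$.  By Lemma \ref{l:cyclic} and the
  spectral theorem, there is $O\in\Scr O$ with $A = O^*\tilde AO+k$.
  Proposition \ref{p:rigid} then gives $A=\tilde A+k$.

  It remains to pass from radial functions to general ones.  Let $\Scr
  L$ and $\tilde{\Scr L}$ be the generators of the free processes and
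  put $S = \Scr L-\tilde{\Scr L}+k$.  The operator $S$ commutes with
  translations, derivatives, and orthogonal maps, and $\sup|Su|\le
  C\|u\|_{C^2}$.  Let
  \[
    \Scr N = \{u\in C_c^\infty(B): Su=0\text{ in }B\}.
  \]
  If $u\in\Scr D$, then $Su$ is radial, continuous, and orthogonal to
  $\Scr D$.  Thus $\Scr D\subset\Scr N$.

  Let $\Scr W$ be the set of smooth functions on $[0,\infty)$ with
  support in $[0,1)$.  We claim that $x^\beta w(|x|^2)\in\Scr N$ for
  all multi-indices $\beta$ and all $w\in\Scr W$.  This has been shown
  for $\beta=0$.  Given $w\in\Scr W$, the function $w_1(s) =
  -\int_s^\infty w$ is also in $\Scr W$, and
  \[
    2x_ix^\beta w(|x|^2)
    = \partial_i[x^\beta w_1(|x|^2)] - (\partial_ix^\beta)\,w_1(|x|^2).
  \]
  Since $\Scr N$ is closed under differentiation, the claim follows by
  induction on $|\beta|$.  Given $u\in C_c^\infty(B)$, choose $w\in\Scr
  W$ with $w(|x|^2)=1$ on the support of $u$ and approximate $u$ by
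  polynomials in $C^2(\overline B)$.  This shows $u\in\Scr N$.

  By translation, $Su(0)=0$ whenever $u\in C_c^\infty(B-x)$ for some
  $x\in B$.  These balls cover $\{|y|<2\}$, so by a partition of unity,
  $Su(0)=0$ for all smooth $u$ with compact support in $\{|y|<2\}$.
  Taking $u$ that vanish near 0 shows $\nu=\tilde\nu$ on $\{0<|y|<2\}$.
  For general $u$, the identity then reduces to
  \[
    (\kappa-\tilde\kappa)\Delta u(0)
    + [k+\tilde\nu\{|y|\ge2\}-\nu\{|y|\ge2\}]\,u(0)=0,
  \]
  so both coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
  By Lemma \ref{l:triplet} with $k=0$, i) implies iii).  Under iii),
  the two processes can be coupled so that their first jumps of size at
  least 2 occur at the same time and their paths agree before that
  time.  Both have left $B$ once that jump is made, so ii) holds.
  Clearly ii) implies i).

  For a subordinate Brownian motion, $\nu$ has density
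  \[
    \int_0^\infty(4\pi s)^{-d/2}e^{-|y|^2/(4s)}\,\mu(\dd s),
  \]
  where $\mu$ is the L\'evy measure of the subordinator (\cite{sato},
  Theorem 30.1).  The density is analytic in $|y|>0$.  If both
  processes are of this type, then agreement of $\nu$ and $\tilde\nu$
  on $\{0<|y|<2\}$ implies $\nu=\tilde\nu$, and hence iii) implies
  $\Psi=\tilde\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:recover}]
  The measure $m$ is the spectral measure of $A$ at $\one$.  By Lemma
  \ref{l:cyclic}, $V_0f = f(A)\one$ defines an element of $\Scr V$ with
  $A = V_0\Lambda V_0^*$.  For any other $V\in\Scr V$, $O = VV_0^*$ lies
  in $\Scr O\setminus\{I\}$.  By $qA(q+A)^{-1} = qI-q^2G_q$ and $\tr
  D_O=0$,
  \[
    C_q(V)-C_q(V_0) = -\tr[(qI-q^2G_q)D_O] = q^2\tr(G_qD_O).
  \]
  By Proposition \ref{p:positive}, $V_0$ has the stated property.  Two
  distinct elements of $\Scr V$ cannot both have it, as the difference
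  of their costs changes sign when they are exchanged.
\end{proof}

\subsection{Continuity}
\begin{proof}[Proof of Corollary \ref{c:continuity}]
  By concavity,
  \begin{align}\label{e:concave}
    \phi_n(1)\min(s,1)\le\phi_n(s)\le\phi_n(1)\max(s,1), \quad s>0.
  \end{align}
  For any subordinate Brownian motion and $q>0$,
  \begin{align}\label{e:variational}
    \int_0^\infty e^{-qt}Q(t)\,\dd t = \ip{G_q\one}\one
    = \sup_u\,[2\ip u\one-\Scr E(u)-q\|u\|^2].
  \end{align}
  Here $u$ may run over $\Scr D$, or over all $u\in H$ with $\Scr
  E(u)<\infty$.  Indeed, for $\theta<1$, the function $u(x/\theta)$ has
  compact support in $B$ and energy at most $\theta^{d-2}\Scr E(u)$,
  and mollification does not increase the energy.

  Suppose $\phi_n\to k+\phi_*$ on $(0,\infty)$, where $k\ge0$ and
  $\phi_*$ is a Laplace exponent, possibly 0.  Let $Q_*$ correspond to
  $\phi_*$.  We claim that for $q>0$,
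  \begin{align}\label{e:limit}
    \int_0^\infty e^{-qt}Q_n(t)\,\dd t
    \to\int_0^\infty e^{-(q+k)t}Q_*(t)\,\dd t.
  \end{align}
  For the lower bound, use a fixed $u\in\Scr D$ in
  \eqref{e:variational}, with \eqref{e:concave} and dominated
  convergence.  For the upper bound, the maximizers $u_n$ satisfy $0\le
  u_n\le1/q$, so every subsequence has a further one that converges
  weakly in $H$, say to $u$.  Along it, $\widehat u_n\to\widehat u$
  pointwise, and the bound follows from Fatou's lemma.  Since the $Q_n$
  are monotone and uniformly bounded and $Q$ is continuous,
  \eqref{e:limit} with $k=0$ proves the ``if'' part.

  Conversely, let $Q_n\to Q$.  Since $|\widehat u|^2\le|B|\,\|u\|^2$
  for $u\in H$, there is $\eta>0$ such that $(2\pi)^{-d}\int
  \min(|\xi|^2,1)|\widehat u|^2\,\dd\xi\ge\eta\|u\|^2$ on $H$.  Then by
  \eqref{e:concave}, $Q_n(1)\le|B|e^{-\eta\phi_n(1)}$.  As $Q(1)>0$,
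  the sequence $\phi_n(1)$ is bounded.  By \eqref{e:concave} and
  Helly's theorem, every subsequence of $\phi_n$ has a further one that
  converges pointwise on $(0,\infty)$.  The limit is a Bernstein
  function (\cite{ssv}, Chapter 3), so it has the form $k+\phi_*$ as
  above.  By \eqref{e:limit}, $Q(t) = e^{-kt}Q_*(t)$.  If $\phi_*$ were
  0, then $m$ would be a point mass, contradicting Lemma
  \ref{l:cyclic}.  Thus Lemma \ref{l:triplet} applies.  Together with
  the analyticity of the L\'evy densities, it gives $\phi_*=\phi$ and
  $k=0$.  Hence $\phi_n\to\phi$.
\end{proof}

\section{Time of first exit at lower end}\label{s:lower}
In this section, $X$ and $\tilde X$ are spectrally positive and start
from 0.  Fix $b>0$ and $c>0$ and put $a=b+c$.  Let $P_t(x,\dd y)$ be
the transition kernel of $X$ killed on leaving $[-b,c]$.  No assumption
is made on the L\'evy measures other than the one stated in ii) below.

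\begin{theorem}\label{t:lower}
  {\rm i)} If the sub-probability measure $\pr\{\tau_{-b}\in\dd t,\,
  \tau_{-b}<T_c\}$ is the same for $X$ and $\tilde X$, then $\tilde
  P_t(x,\cdot) = P_t(x,\cdot)$ for all $t>0$ and $x\in(-b,c)$.

  {\rm ii)} If both processes have unbounded variation, and the entire
  functions $q\mapsto W^{(q)}(a)$ and $q\mapsto\tilde W^{(q)}(a)$ have
  the same roots with the same multiplicities, then there is
  $\theta\in\Reals$ such that for all $t>0$ and $x\in(-b,c)$,
  \begin{align}\label{e:tilt}
    \tilde P_t(x,\dd y) = e^{\theta(y-x)}P_t(x,\dd y).
  \end{align}
\end{theorem}

\begin{remark}
  The parameter $\theta$ in ii) cannot be removed, as is seen from two
  Brownian motions with opposite drifts.  For $\psi(z)=z^\alpha$ with
  $\alpha\in(1,2)$, one has $W^{(q)}(a) = a^{\alpha-1}
  E_{\alpha,\alpha}(qa^\alpha)$.  Thus the roots over which the series
  in \cite{chi} run characterize the killed stable process, up to
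  \eqref{e:tilt}, among all spectrally positive processes of unbounded
  variation.
\end{remark}

The proof is of a different kind from the one in Section \ref{s:ball}.
The absence of negative jumps makes it possible to read off $\Phi$ from
the data with an exponentially small error.  The rate of the error then
tells on what interval the scale function is determined, as in the
local Borg--Marchenko theorem of \cite{simon}.

\subsection{Exponentially accurate asymptotics}
Since the left side of \eqref{e:hitting} lies in $[0,1]$,
\begin{align}\label{e:sandwich}
  \Phi'(q)[e^{x\Phi(q)}-1]\le W^{(q)}(x)\le\Phi'(q)e^{x\Phi(q)},
  \quad x>0,\ q>0.
\end{align}

\begin{lemma}\label{l:local}
  Let $\ell>0$ and $\theta\in\Reals$.  Suppose that for every
  $x\in(0,\ell)$,
  \begin{align}\label{e:Phi}
    \tilde\Phi(q) = \Phi(q)+\theta+O(e^{-x\Phi(q)}), \quad q\toi.
  \end{align}
  Then $\tilde W^{(p)}(y) = e^{\theta y}W^{(p)}(y)$ for all $p>0$ and
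  $y\in[0,\ell]$.
\end{lemma}
\begin{proof}
  Put $z=\Phi(q)$.  Then $\psi(z) = \tilde\psi(\tilde\Phi(q))$ and
  $\tilde\psi'(z)=O(z)$ as $z\toi$.  Since $x<\ell$ is arbitrary in
  \eqref{e:Phi}, it follows that $\tilde\psi(z+\theta)-\psi(z) =
  O(e^{-xz})$ for every $x<\ell$.  Hence the Laplace transform of $f(y)
  = e^{-\theta y}\tilde W^{(p)}(y)-W^{(p)}(y)$ satisfies
  \[
    \int_0^\infty e^{-zy}f(y)\,\dd y
    = \frac1{\tilde\psi(z+\theta)-p}-\frac1{\psi(z)-p} = O(e^{-xz}).
  \]
  By \eqref{e:sandwich}, $f$ grows at most exponentially, so the part
  of the integral over $(x,\infty)$ is also $O(e^{-xz})$.  Therefore
  \[
    F(z) = \int_0^xe^{z(x-y)}f(y)\,\dd y
  \]
  is bounded on $[0,\infty)$.  It is also entire of exponential type
  and bounded on the closed left half-plane.  By the
  Phragm\'en--Lindel\"of principle in the two right quadrants, $F$ is
  bounded, hence constant.  As $F(z)\to0$ when $z\to-\infty$, $F=0$.
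  Thus $f=0$ on $[0,x]$, and the claim follows by continuity.
\end{proof}

\begin{lemma}\label{l:one-level}
  If $\tilde W^{(q)}(a) = e^{\theta a}W^{(q)}(a)$ for all $q>0$, then
  \eqref{e:tilt} holds.
\end{lemma}
\begin{proof}
  Integrating \eqref{e:sandwich} in $q$,
  \[
    a\int_1^qW^{(r)}(a)\,\dd r = e^{a\Phi(q)}+O(\Phi(q)), \quad q\toi,
  \]
  and likewise for $\tilde X$.  Taking logarithms shows first that
  $\tilde\Phi(q)-\Phi(q)\to\theta$, and then that
  \[
    \tilde\Phi(q) = \Phi(q)+\theta+O(\Phi(q)e^{-a\Phi(q)}).
  \]
  By Lemma \ref{l:local}, $\tilde W^{(q)}(y) = e^{\theta y}W^{(q)}(y)$
  for $y\in[0,a]$ and $q>0$.  On the other hand (\cite{kyprianou},
  Theorem 8.7),
  \[
    \int_0^\infty e^{-qt}P_t(x,\dd y)\,\dd t
    = \left[\frac{W^{(q)}(c-x)\,W^{(q)}(b+y)}{W^{(q)}(a)}
      - W^{(q)}(y-x)\right]\dd y.
  \]
  Replacing $W^{(q)}$ with $\tilde W^{(q)}$ multiplies the right side
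  by $e^{\theta(y-x)}$.  Then \eqref{e:tilt} follows from uniqueness of
  Laplace transforms and right continuity of the paths.
\end{proof}

\subsection{Recovery from the exit time and from the roots}
\begin{proof}[Proof of Theorem \ref{t:lower}]
  i) By \eqref{e:two-sided}, the ratio $W^{(q)}(c)/W^{(q)}(a)$ is the
  same for the two processes.  By \eqref{e:sandwich}, it is equal to
  $e^{-b\Phi(q)}[1+O(e^{-c\Phi(q)})]$ as $q\toi$, and likewise with
  $\tilde\Phi$.  Hence $\tilde\Phi(q)-\Phi(q)\to0$, and then
  \[
    \tilde\Phi(q) = \Phi(q)+O(e^{-c\Phi(q)}).
  \]
  Lemma \ref{l:local} with $\ell=c$ gives $\tilde W^{(q)}(c) =
  W^{(q)}(c)$ for all $q>0$.  Using the equality of the ratios once
  more, $\tilde W^{(q)}(a) = W^{(q)}(a)$, and Lemma \ref{l:one-level}
  applies with $\theta=0$.

  ii) In the case of unbounded variation, $\psi(z)/z\toi$, so
  $\Phi(q)=o(q)$.  Also, $\Phi'$ is nonincreasing and $W^{(q)}(a)\ge
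  W^{(0)}(a)>0$ for $q\ge0$.  Then by \eqref{e:sandwich},
  \begin{align}\label{e:type}
    \ln W^{(q)}(a) = o(q), \quad q\toi.
  \end{align}
  As $|W^{(q)}(a)|\le W^{(|q|)}(a)$ for complex $q$, the entire
  function has order at most 1.  The same holds for $\tilde X$.  By
  Hadamard's factorization theorem and positivity on $[0,\infty)$,
  $\tilde W^{(q)}(a) = e^{\theta a+\gamma q}\,W^{(q)}(a)$ for some real
  $\theta$ and $\gamma$.  By \eqref{e:type}, $\gamma=0$, and Lemma
  \ref{l:one-level} gives \eqref{e:tilt}.
\end{proof}

\end{document}
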